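\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\HB}{\mathbb{H}_{BA}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\dim_{\mathrm{H}}}
\newcommand{\dB}{\dim_{\mathrm{B}}}
\newcommand{\dUB}{\overline{\dim}_{\mathrm{B}}}
\newcommand{\dLB}{\underline{\dim}_{\mathrm{B}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the dimension formulas for\\ weakly separated self-affine carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

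\begin{document}
\maketitle

\begin{abstract}
B\'ar\'any and David expressed the Hausdorff and box-counting dimensions of a weakly separated self-affine carpet as limits of the Bara\'nski and Feng--Wang formulas along the iterates of the IFS. We give a short and elementary proof of both results in their most general form. It constructs no subsystems and uses no earlier dimension theorem for carpets. For the Hausdorff dimension, it allows reflections and gives an error bound. For the box-counting dimension, it needs no separation of the projections.
\end{abstract}

\section{Introduction}

An iterated function system (IFS) is a finite set $\G$ of contractions of $\R^d$. Its attractor is the only non-empty compact set $\Lambda$ with $\Lambda=\bigcup_{S\in\G}S(\Lambda)$, see Hutchinson \cite{Hu}. We are interested in the Hausdorff dimension $\dH$ and in the lower and upper box-counting dimensions $\dLB$, $\dUB$ of $\Lambda$. The last two are the lower and upper limits of $\log N_\delta(\Lambda)/(-\log\delta)$ as $\delta\to0$, where $N_\delta$ is the least number of balls of radius $\delta$ in a cover. When they agree, we write $\dB$.

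For self-similar sets, the weak separation condition of Lau and Ngai \cite{LN} and Zerner \cite{Ze} permits cylinders to coincide, but limits how many distinct cylinders of one size can accumulate at a point. Feng \cite{Fe} introduced an asymptotic version of it.

For planar systems with diagonal linear parts, the first dimension formulas are those of Bedford \cite{Be} and McMullen \cite{Mc}. They were extended to unequal contraction ratios by Lalley and Gatzouras \cite{LG} and Bara\'nski \cite{Ba}. Feng and Wang \cite{FW} and Fraser \cite{Fr} computed the box-counting dimension without assuming a grid structure. Overlapping carpets were studied by Fraser and Shmerkin \cite{FS} and Pardo-Sim\'on \cite{PS}. Feng and Hu \cite[Theorem~2.15]{FH} treated homogeneous diagonal systems under asymptotic weak separation. Systems whose coordinate projections have no exact overlaps are the subject of recent work of Rapaport \cite{Ra}.

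B\'ar\'any and David \cite{BD} found both dimensions for weakly separated carpets with arbitrary contraction ratios. For the Hausdorff dimension, they quote the upper bound from \cite{PS}. They then pass to a homogeneous subsystem by a lemma of Ferguson, Jordan and Shmerkin \cite{FJS}, thin it out to a separated one, and apply the Lalley--Gatzouras theorem. For the box-counting dimension, they build another separated subsystem and apply the Feng--Wang theorem. We show that direct counting replaces all of these steps, including the quoted theorems.

\subsection{Setup}

A \textbf{self-affine carpet} is an IFS $\G$ whose maps have the form
\[
S(x,y)=(r_{S,1}x+t_{S,1},\ r_{S,2}y+t_{S,2}),\qquad 0<|r_{S,1}|,|r_{S,2}|<1 .
\]
We write $\G_n$ for the set of $n$-fold compositions of its maps, and $\G^*=\bigcup_{n\geq1}\G_n$. For $\ell\in\{1,2\}$, let $\p_\ell$ be the projection to the $\ell$th coordinate, and let $\p_\ell S(z)=r_{S,\ell}z+t_{S,\ell}$. Then $\p_\ell\G=\{\p_\ell S: S\in\G\}$ is a self-similar IFS with attractor $\p_\ell\Lambda$. All of these are sets of maps, so equal maps are counted once. As in \cite{BD}, we assume that $\p_1\Lambda$ and $\p_2\Lambda$ both have convex hull $[0,1]$. We use the following terms.
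\begin{itemize}
\item[$\circ$] $\G$ has \textbf{coordinate ordering} if $|r_{S,1}|\leq|r_{S,2}|$ for all $S\in\G$.
\item[$\circ$] $\G$ is \textbf{homogeneous} if $r_{S,1}=r_1$ and $r_{S,2}=r_2$ for all $S\in\G$, where $0<r_1\leq r_2$.
\item[$\circ$] $\G$ satisfies the \textbf{rectangular open set condition} (ROSC) if the sets $S((0,1)^2)$, $S\in\G$, are pairwise disjoint.
\item[$\circ$] A self-similar IFS $\F$ satisfies the \textbf{weak separation condition} (WSC) if the identity is isolated in $\{S^{-1}\circ\hat S: S,\hat S\in\F^*\}$.\footnote{This is the condition of \cite{Ze}, to which \cite{BD} refers. The display in \cite{BD} has the two factors in the opposite order.}
\end{itemize}

\subsection{Main results}

We first state the results for the WSC and the ROSC. The general versions, which contain \cite[Theorems~3.1 and~4.1]{BD}, are Theorems~\ref{thm:H} and~\ref{thm:B}.

\subsubsection{Hausdorff dimension}

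Let $p$ be a probability vector on $\G$. Denote by $h(p)$ its entropy, and by $h_\ell(p)$ the entropy of its image on $\p_\ell\G$. Put
\[
\chi_\ell(p)=-\sum_{S\in\G}p_S\log|r_{S,\ell}|,\qquad
u_\ell(p)=\frac{h_\ell(p)}{\chi_\ell(p)},\qquad
v_\ell(p)=\frac{h(p)-h_\ell(p)}{\chi_{3-\ell}(p)} .
\]
Bara\'nski's formula is $\HB(\G)=\max_pD(p)$, where
\[
D(p)=u_\ell(p)+v_\ell(p)\qquad\text{if }\chi_\ell(p)\leq\chi_{3-\ell}(p).
\]
If $\chi_1(p)=\chi_2(p)$, both choices of $\ell$ give the same value.

\begin{theorem}[Hausdorff dimension]\label{thm:introH}
Suppose that both projections of the carpet $\G$ satisfy the WSC, or that $\G$ has coordinate ordering, $\G$ satisfies the ROSC and $\p_2\G$ satisfies the WSC. Then
\[
\dH(\Lambda)=\lim_{n\to\infty}\HB(\G_n).
\]
More precisely, $0\leq\HB(\G_n)-\dH(\Lambda)=O(n^{-1}\log n)$.
\end{theorem}

The limit formula is \cite[Theorem~1.1]{BD}, where the ratios $r_{S,\ell}$ are assumed positive.

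\begin{corollary}[Hausdorff dimension for homogeneous systems]\label{cor:H}
If, in addition, $\G$ is homogeneous, then with $\alpha=\log r_2/\log r_1$,
\[
\dH(\Lambda)=\lim_{n\to\infty}\frac{1}{-n\log r_2}\log\sum_{R\in\p_2\G_n}\#\{S\in\G_n:\p_2S=R\}^{\alpha}.
\]
\end{corollary}

\subsubsection{Box-counting dimension}

The box-counting dimension of a self-similar set always exists \cite{Fa89}, so we may put $s_\ell=\dB(\p_\ell\Lambda)$. For $t\in\R$, let
\[
\varphi_\ell^t(S)=\left|\frac{r_{S,\ell}}{r_{S,3-\ell}}\right|^{s_\ell}|r_{S,3-\ell}|^t ,
\]
and let $d_n^\ell$ be the solution $t$ of $\sum_{S\in\G_n}\varphi_\ell^t(S)=1$. Let $\mathfrak D_n^\ell$ be the solution obtained when $s_\ell$ is replaced by the number $s_n^\ell$ with $\sum_{R\in\p_\ell\G_n}|r_{R}|^{s_n^\ell}=1$. Here $r_R$ is the ratio of $R$.

\begin{theorem}[Box-counting dimension]\label{thm:introB}
Suppose that both projections of the carpet $\G$ satisfy the WSC, or that $\G$ satisfies the ROSC. Then
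\[
\dB(\Lambda)=\lim_{n\to\infty}\max\{d_n^1,d_n^2\}.
\]
If $\p_\ell\G$ satisfies the WSC, then $d_n^\ell$ may be replaced by $\mathfrak D_n^\ell$.
\end{theorem}

This contains \cite[Theorem~1.3]{BD}, which is stated with an upper limit.

\begin{corollary}[Box-counting dimension for homogeneous systems]\label{cor:B}
If, in addition, $\G$ is homogeneous, then
\[
\dB(\Lambda)=\lim_{n\to\infty}\frac{\log\#\G_n}{-n\log r_1}+s_2\Big(1-\frac{\log r_2}{\log r_1}\Big).
\]
\end{corollary}

The main simplification is to keep the overlaps instead of removing them. If at most $K$ first-level cylinders come close to any point, then the relevant codings of the points of a small ball form a tree that branches at most $K$ ways. This costs $\log K$ in entropy. For $\G_n$, the cost is $o(n)$, while the Lyapunov exponents have order $n$.

Several ingredients are classical. Approximate squares come from \cite{Be,Mc}. Covering according to digit frequencies goes back to Bedford; see Barral and Brunet \cite{BB} and Kolossv\'ary \cite{Ko} for recent forms. Finding a good scale by telescoping a bounded quantity is McMullen's idea. Lemma~\ref{lem:upper} is the known upper bound of \cite{LG,Ba,PS}; for another approach see Das and Simmons \cite{DS}. What keeps our proof of it short is that the long direction of a cylinder cannot change across a bad scale. Our overlap number is a variant of the multiplicity in \cite[Definition~2.14]{FH}, and Lemma~\ref{lem:lower} is an elementary substitute for the dimension formula \cite[Theorem~2.11]{FH}. Section~\ref{sec:B} adapts the stopping-set method of Falconer \cite{Fa88} and Fraser \cite{Fr}, with distinct maps in place of words.

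\section{Preliminaries}

Apart from the existence of $s_\ell$ and the strong law of large numbers, we use two textbook facts \cite{Fa90}. The first is $\dUB(X\times Y)\leq\dUB(X)+\dUB(Y)$. The second is the mass distribution principle: if a non-zero finite measure $\mu$ on $X$ satisfies $\mu(B(x,\rho))\leq C\rho^\sigma$ for all $x$ and all small $\rho$, then $\dH(X)\geq\sigma$. Balls are open and Euclidean.

\subsection{Notations}

Let $r_{\min}$ and $r_{\max}$ be the least and the greatest of the numbers $|r_{S,\ell}|$, $S\in\G$, $\ell\in\{1,2\}$. Put $\kappa=\log r_{\min}/\log r_{\max}$. For $S\in\G^*$, let $a_S\geq b_S$ be the side lengths of $S([0,1]^2)$, and let $\ell(S)$ be the direction of the longer side, with $\ell(S)=2$ for a square. Note that $b_S\geq a_S^\kappa$ and that $S^{-1}$ is $b_S^{-1}$-Lipschitz. For a similarity $R$ of the line, put $b_R=|r_R|$.

For $\omega\in\G^\N$, write $\omega|_k=\omega_1\circ\cdots\circ\omega_k$, and let $\pi\omega$ be the point of $\bigcap_k\omega|_k(\Lambda)$. The map $\pi$ is onto $\Lambda$. For $k\leq m$, define the word
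\[
Q_\ell^{k,m}(\omega)=(\omega_1,\dots,\omega_k,\p_\ell\omega_{k+1},\dots,\p_\ell\omega_m).
\]
It determines $\omega|_k$ and $\p_\ell(\omega|_m)$. Hence it determines a rectangle that contains $\pi\omega$ and has sides $|r_{\omega|_k,3-\ell}|$ and $|r_{\omega|_m,\ell}|$.

Now let $\F$ be either a carpet or one of its projections. Fix a prefix-closed set of words over $\F$ that contains, for every $n$ and every $S\in\F_n$, a word of length $n$ with composition $S$. (One word per map is used in \cite{BD}, but any choice will do.) For $\delta\in(0,1)$, the cut-set $\Sd_\delta$ consists of the maps $S_1\circ\cdots\circ S_n$ given by those chosen words for which $b_{S_1\circ\cdots\circ S_n}\leq\delta<b_{S_1\circ\cdots\circ S_{n-1}}$. The definition gives at once:
\begin{itemize}
\item[(C1)] $r_{\min}\delta<b_S\leq\delta$ for $S\in\Sd_\delta$;
\item[(C2)] each $S\in\F^*$ with $b_S\leq\delta$ equals $U\circ V$ for some $U\in\Sd_\delta$ and $V\in\F^*\cup\{\mathrm{id}\}$;
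\item[(C3)] each $S\in\F^*$ belongs to $\Sd_{b_S}$.
\end{itemize}

\subsection{Separation conditions}

Let $X$ be the attractor of $\F$, and put
\[
f(\delta)=\sup_{\delta\leq\gamma<1}\ \sup_x\ \#\{S\in\Sd_\gamma: S(X)\cap B(x,\gamma)\neq\emptyset\}.
\]
The requirement $\log f(\delta)/\log\delta\to0$ as $\delta\to0$ is the \textbf{asymptotic weak separation condition} (AWSC) when $\F$ is a projection. When $\F$ is a carpet, it is the \textbf{asymptotic neighbour condition} (ANC) of \cite{BD}.

All separation conditions will enter through the \textbf{overlap number}
\[
K(\F)=\max_x\ \#\{S\in\F: S(X)\cap B(x,b_S)\neq\emptyset\}.
\]
We say that $\F$ has \textbf{subexponential overlaps} if $\log K(\F_n)=o(n)$.

\begin{lemma}\label{lem:sep}\leavevmode
\begin{enumerate}
\item[(i)] If $\F$ satisfies the AWSC or the ANC, then it has subexponential overlaps.
\item[(ii)] If $\F$ satisfies the WSC or the ROSC, then $K(\F_n)=O(n^{\#\F})$.
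\item[(iii)] For every carpet, $K(\G_n)\leq K(\p_1\G_n)K(\p_2\G_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear parts commute, so at most $(n+1)^{\#\F}$ of them occur in $\F_n$. Fix one of them and a point $x$. Let $\A$ be the set of $S\in\F_n$ that have this linear part and satisfy $S(X)\cap B(x,b_S)\neq\emptyset$. It suffices to bound $\#\A$.

(i) The maps in $\A$ have a common value $b_S=b\geq r_{\min}^n$. By (C3), $\#\A\leq f(r_{\min}^n)=e^{o(n)}$.

(ii) The points $S^{-1}x$, $S\in\A$, lie within distance $1$ of $X$. For $S\neq\hat S$ in $\A$, the map $S^{-1}\circ\hat S$ is the non-trivial translation by $S^{-1}x-\hat S^{-1}x$. Under the WSC, its length is at least a positive constant. Under the ROSC, which $\F_n$ inherits, it moves $(0,1)^2$ off itself, so its length is at least $1$. In both cases $\#\A=O(1)$.

(iii) A map $S$ is determined by $\p_1S$ and $\p_2S$. Since $b_S\leq b_{\p_\ell S}$, if $S$ is counted at $x$, then $\p_\ell S$ is counted at $\p_\ell x$.
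\end{proof}

\section{Hausdorff dimension}

\begin{theorem}[Hausdorff dimension]\label{thm:H}
Let $\G$ be a self-affine carpet, and let
\[
K_n=\max\{K(\G_n),K(\p_1\G_n),K(\p_2\G_n)\},
\]
where $K(\p_1\G_n)$ is omitted if $\G$ has coordinate ordering. Then for every $n$,
\begin{equation}\label{eq:H}
\HB(\G_n)-\frac{\log K_n}{-n\log r_{\max}}\ \leq\ \dH(\Lambda)\ \leq\ \HB(\G_n).
\end{equation}
In particular, $\dH(\Lambda)=\lim_n\HB(\G_n)$ if both projections satisfy the AWSC, or if $\G$ has coordinate ordering, $\G$ satisfies the ANC and $\p_2\G$ satisfies the AWSC.
\end{theorem}

Each inequality is a statement about a single IFS, which we prove first.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
For every self-affine carpet, $\dH(\Lambda)\leq\HB(\G)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. For $\omega\in\G^\N$, let $p^k$ be the vector of frequencies of the letters in $(\omega_1,\dots,\omega_k)$. Thus $|r_{\omega|_k,i}|=e^{-k\chi_i(p^k)}$ for $i=1,2$. Given $k\geq1$, put $\ell=\ell(\omega|_k)$ and $b=b_{\omega|_k}$, and let $m=m(k)$ be the largest integer with $|r_{\omega|_m,\ell}|\geq b$. Then $k\leq m\leq\kappa k$, and both sides of the rectangle of $Q_\ell^{k,m}(\omega)$ lie in $[b,b/r_{\min}]$. Call $k$ \emph{good} for $\omega$ if
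\[
u_\ell(p^m)\leq u_\ell(p^k)+\eps .
\]

\emph{Every $\omega$ has arbitrarily large good $k$.} If $k$ is not good, then $m>k$, and so
\[
|r_{\omega|_m,\ell}|\geq b=|r_{\omega|_k,3-\ell}|>|r_{\omega|_m,3-\ell}| .
\]
Hence $\ell(\omega|_m)=\ell$. If none of $k,m(k),m(m(k)),\dots$ were good, then $\ell$ would stay the same along this sequence, and $u_\ell$ would grow by more than $\eps$ at each step. This is impossible, since $u_\ell$ is bounded.

\emph{Good rectangles are few.} For good $k$, call $(k,m,\ell,p^k,p^m)$ the \emph{type} of $Q_\ell^{k,m}(\omega)$. The type determines $b$, and the number of types with a given $k$ is at most polynomial in $k$. Fix a type $(k,m,\ell,p,p')$, and let $q,q'$ be the images of $p,p'$ on $\p_\ell\G$. Give each word $(S_1,\dots,S_k,R_{k+1},\dots,R_m)\in\G^k\times(\p_\ell\G)^{m-k}$ the weight
\[
\prod_{j=1}^k\frac{p_{S_j}}{q_{R_j}}\ \prod_{j=1}^mq'_{R_j},\qquad\text{where $R_j=\p_\ell S_j$ for $j\leq k$, and $0/0=0$.}
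\]
Summing first over the $S_j$ with the $R_j$ fixed, we see that the total weight is at most $1$. A word $Q_\ell^{k,m}(\omega)$ of the fixed type has weight
\[
e^{-k(h(p)-h_\ell(p))}e^{-mh_\ell(p')}=b^{\,v_\ell(p)}\,|r_{\omega|_m,\ell}|^{u_\ell(p')}\geq b^{\,v_\ell(p)+u_\ell(p)+\eps}=b^{\,D(p)+\eps}.
\]
So there are at most $b^{-\HB(\G)-\eps}$ such words.

Let $s=\HB(\G)+2\eps$. The $s$th powers of the diameters of the rectangles of one type add up to $O(b^\eps)=O(r_{\max}^{k\eps})$, and this is summable over all types. For every $k_0$, the good rectangles with $k\geq k_0$ cover $\Lambda$. Letting $k_0\to\infty$ gives $\mathcal H^s(\Lambda)=0$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
Let $\G$ be a self-affine carpet, and let $p$ be a probability vector on $\G$ with $\chi_\ell(p)\leq\chi_{3-\ell}(p)$. Put $K=\max\{K(\G),K(\p_\ell\G)\}$. Then
\[
\dH(\Lambda)\geq D(p)-\frac{\log K}{\chi_\ell(p)} .
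\]
\end{lemma}

\begin{proof}
By symmetry, let $\ell=2$. We drop $p$ from the notation and write $q$ for its image on $\p_2\G$. Fix $\eps>0$. By the strong law of large numbers, there are $c>0$ and a Borel set $E\subseteq\G^\N$ with $p^\N(E)>0$ such that for all $\omega\in E$, $j\geq0$ and $i\in\{1,2\}$,
\begin{equation}\label{eq:typical}
|r_{\omega|_j,i}|\geq ce^{-j(\chi_i+\eps)},\qquad
\prod_{n=1}^j\frac{p_{\omega_n}}{q_{\p_2\omega_n}}\leq c^{-1}e^{-j(h-h_2-\eps)},\qquad
\prod_{n=1}^jq_{\p_2\omega_n}\leq c^{-1}e^{-j(h_2-\eps)} .
\end{equation}
Let $\mu$ be the image under $\pi$ of the restriction of $p^\N$ to $E$. Given $x\in\R^2$ and $t>0$, put
\[
B=B(x,cr_{\min}e^{-t}),\qquad k=\Big\lfloor\frac{t}{\chi_1+\eps}\Big\rfloor\leq m=\Big\lfloor\frac{t}{\chi_2+\eps}\Big\rfloor .
\]

We claim that $Q_2^{k,m}$ takes at most $K^m$ values on $E\cap\pi^{-1}B$. It is enough to show that the first $j-1$ letters of the word leave at most $K$ choices for the $j$th. Let $\omega\in E\cap\pi^{-1}B$ and $U=\omega|_{j-1}$.
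\begin{itemize}
\item If $j\leq k$, the earlier letters determine $U$, and $b_U\geq ce^{-t}$ by \eqref{eq:typical}. So the point $U^{-1}\pi\omega\in\omega_j(\Lambda)$ lies in $B(U^{-1}x,r_{\min})$. This leaves at most $K(\G)$ choices for $\omega_j$.
\item If $k<j\leq m$, the earlier letters determine $R=\p_2U$, and $b_R\geq ce^{-t}$. So the point $R^{-1}\p_2\pi\omega\in\p_2\omega_j(\p_2\Lambda)$ lies in $B(R^{-1}\p_2x,r_{\min})$. This leaves at most $K(\p_2\G)$ choices for $\p_2\omega_j$.
\end{itemize}
The claim follows.

The set of sequences with the same word as $\omega$ has $p^\N$-measure $\prod_{n\leq k}(p_{\omega_n}/q_{\p_2\omega_n})\prod_{n\leq m}q_{\p_2\omega_n}$. By \eqref{eq:typical},
\[
\mu(B)\leq c^{-2}K^me^{-k(h-h_2-\eps)-m(h_2-\eps)}\leq Ce^{-\sigma t},\qquad
\sigma=\frac{h-h_2-\eps}{\chi_1+\eps}+\frac{h_2-\eps-\log K}{\chi_2+\eps},
\]
where $C$ does not depend on $x$ or $t$. The mass distribution principle gives $\dH(\Lambda)\geq\sigma$. Now let $\eps\to0$.
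\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}

Apply Lemmas~\ref{lem:upper} and~\ref{lem:lower} to $\G_n$, whose attractor is $\Lambda$. Every probability vector on $\G_n$ has $\chi_\ell\geq-n\log r_{\max}$, and under coordinate ordering we may always take $\ell=2$. This proves \eqref{eq:H}. Under either set of hypotheses, $\log K_n=o(n)$ by Lemma~\ref{lem:sep}(i) and (iii). \qed

\medskip
Theorem~\ref{thm:introH} follows from \eqref{eq:H} and Lemma~\ref{lem:sep}(ii) and (iii). For Corollary~\ref{cor:H}, let $n_R=\#\{S\in\G_n:\p_2S=R\}$, and let $q$ be the image on $\p_2\G_n$ of a probability vector $p$ on $\G_n$. Concavity of the logarithm gives
\[
(-n\log r_2)\,D(p)=h_2+\alpha(h-h_2)\leq\sum_Rq_R\log\frac{n_R^\alpha}{q_R}\leq\log\sum_Rn_R^\alpha ,
\]
with equality when $p_S$ is proportional to $n_{\p_2S}^{\alpha-1}$.

\section{Box-counting dimension}\label{sec:B}

Let $\Sd_\delta$ be the cut-set of $\G$, and let $\Sd_\delta^\ell=\{S\in\Sd_\delta:\ell(S)=\ell\}$. Put
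\[
Z_\delta^\ell=\sum_{S\in\Sd_\delta^\ell}(a_S/\delta)^{s_\ell},\qquad Z_\delta=Z_\delta^1+Z_\delta^2 .
\]
Let $D_\delta^\ell$ be the solution $t$ of $\sum_{S\in\Sd_\delta}\varphi_\ell^t(S)=1$. The symbol $\asymp$ means equality up to factors bounded independently of $\delta$ and $S$.

\begin{theorem}[Box-counting dimension]\label{thm:B}
Let $\G$ be a self-affine carpet with subexponential overlaps. Then $\dB(\Lambda)$ exists, and
\begin{equation}\label{eq:B}
\dB(\Lambda)=\max_{\ell\in\{1,2\}}\limsup_{\delta\to0}\frac{\log Z_\delta^\ell}{-\log\delta}
=\lim_{\delta\to0}\max\{D_\delta^1,D_\delta^2\}=\lim_{n\to\infty}\max\{d_n^1,d_n^2\}.
\end{equation}
If $\p_\ell\G$ has subexponential overlaps, then $\mathfrak D_n^\ell-d_n^\ell\to0$.
\end{theorem}

By Lemma~\ref{lem:sep}, the hypothesis on $\G$ follows from the ANC, from the ROSC, and from the AWSC or the WSC for both projections. So Theorem~\ref{thm:B} contains Theorem~\ref{thm:introB} and \cite[Theorem~4.1]{BD}. The latter writes $Z_\delta^\ell$ as $\#\Sd_\delta^\ell\cdot(\mathfrak M/\delta)^{s_\ell}$, where $\mathfrak M$ is the power mean with exponent $s_\ell$ of the numbers $a_S$, $S\in\Sd_\delta^\ell$.

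\subsection{Covering numbers}

\begin{lemma}\label{lem:cover}
If $\G$ has subexponential overlaps, then $N_\delta(\Lambda)=\delta^{o(1)}Z_\delta$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $S\in\Sd_\delta^\ell$. The set $S(\Lambda)$ lies in a strip of width at most $\delta$ parallel to the $\ell$th axis. Its projection to that axis is a copy of $\p_\ell\Lambda$ scaled by $a_S$. Since $\delta\leq\delta/a_S\leq1/r_{\min}$, the definition of $s_\ell$ gives, uniformly in $S$,
\[
N_\delta(S(\Lambda))\asymp N_{\delta/a_S}(\p_\ell\Lambda)=\delta^{o(1)}(a_S/\delta)^{s_\ell}.
\]
Hence $\sum_{S\in\Sd_\delta}N_\delta(S(\Lambda))=\delta^{o(1)}Z_\delta$. By (C2), the sets $S(\Lambda)$, $S\in\Sd_\delta$, cover $\Lambda$. So this sum is at least $N_\delta(\Lambda)$.

Conversely, cover $\Lambda$ by $O(N_\delta(\Lambda))$ balls of radius $r_{\min}\delta$. At least $N_\delta(S(\Lambda))$ of them meet a given $S(\Lambda)$. By (C1), $\Sd_\delta\subseteq\bigcup_{n\leq L}\G_n$ for some $L=O(-\log\delta)$, and each ball meets $S(\Lambda)$ for at most $\sum_{n\leq L}K(\G_n)=\delta^{o(1)}$ maps $S\in\Sd_\delta$. So the sum is at most $\delta^{o(1)}N_\delta(\Lambda)$.
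\end{proof}

\subsection{A critical exponent}

The function $\varphi_\ell^t$ is multiplicative under composition and strictly decreasing in $t$. Define
\[
d^\ell=\inf\Big\{t\in\R:\sum_{S\in\G^*}\varphi_\ell^t(S)<\infty\Big\}.
\]
For very negative $t$ we have $\varphi_\ell^t\geq1$ on the infinite set $\G^*$, so $d^\ell>-\infty$.

\begin{lemma}\label{lem:crit}
For every carpet, $d_n^\ell\geq d^\ell$ and $D_\delta^\ell\geq d^\ell$. Moreover, $\lim_{n\to\infty}d_n^\ell=\lim_{\delta\to0}D_\delta^\ell=d^\ell$.
\end{lemma}

\begin{proof}
Let $\A$ be $\G_n$ or $\Sd_\delta$. All but finitely many $S\in\G^*$ factor as $U\circ V$ with $U\in\A$ and $V\in\G^*\cup\{\mathrm{id}\}$; for $\Sd_\delta$ this is (C2). We repeat the factorisation on $V$. The process stops, because $|r_{V,1}|\geq|r_{S,1}|/r_{\max}$. Thus every $S\in\G^*$ equals $U_1\circ\cdots\circ U_j\circ V$, where $j\geq0$, $U_i\in\A$, and $V$ lies in a finite set $F$. Therefore
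\[
\sum_{S\in\G^*}\varphi_\ell^t(S)\leq\sum_{V\in F}\varphi_\ell^t(V)\ \sum_{j\geq0}\Big(\sum_{U\in\A}\varphi_\ell^t(U)\Big)^j .
\]
The right side is finite when $t$ exceeds the root $d_n^\ell$ or $D_\delta^\ell$ belonging to $\A$. So this root is at least $d^\ell$.

Now let $t>d^\ell$. As $n\to\infty$ or $\delta\to0$, the set $\A$ eventually avoids any given finite subset of $\G^*$. Hence $\sum_{U\in\A}\varphi_\ell^t(U)$ is bounded by a tail of a convergent series and tends to $0$. So the root is eventually less than $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Put $d=\max\{d^1,d^2\}$ and $s=s_1+s_2$. By Lemmas~\ref{lem:cover} and~\ref{lem:crit}, all of \eqref{eq:B} follows once we show that $\dB(\Lambda)=d$. By (C1), for each fixed $t$,
\begin{equation}\label{eq:Z}
\delta^tZ_\delta\asymp\sum_{S\in\Sd_\delta}\varphi_{\ell(S)}^t(S).
\end{equation}
For $t>d$, the right side is bounded, so Lemma~\ref{lem:cover} gives $\dUB(\Lambda)\leq d$.

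For the lower bound, choose $\ell$ with $d^\ell=d$. Since $D_\delta^\ell\geq d$, we have
\begin{equation}\label{eq:one}
\sum_{S\in\Sd_\delta}\varphi_\ell^d(S)\geq1\qquad\text{for every }\delta\in(0,1).
\end{equation}
The identity $\varphi_1^t(S)/\varphi_2^t(S)=|r_{S,1}/r_{S,2}|^{s-t}$ shows that $\varphi_\ell^t(S)\leq\varphi_{\ell(S)}^t(S)$ whenever $t\leq s$. So if $d\leq s$, then \eqref{eq:Z}, \eqref{eq:one} and Lemma~\ref{lem:cover} give $\dLB(\Lambda)\geq d$.

The case $d>s$ cannot occur. In that case, as $a_S\leq\delta^{1/\kappa}$ for $S\in\Sd_\delta$, we would have
\[
\varphi_\ell^d(S)=|r_{S,3-\ell}|^{d-s}\varphi_\ell^s(S)\leq\delta^{(d-s)/\kappa}\varphi_{\ell(S)}^s(S).
\]
The same three facts would then give $\dLB(\Lambda)\geq s+(d-s)/\kappa>s$, although $\Lambda\subseteq\p_1\Lambda\times\p_2\Lambda$. This proves \eqref{eq:B}.

Finally, suppose that $\p_\ell\G$ has subexponential overlaps. By Lemma~\ref{lem:sep}(iii), so does the carpet $\{(x,y)\mapsto(Rx,Ry):R\in\p_\ell\G\}$. Its attractor is a similar copy of $\p_\ell\Lambda$, and both of its roots at level $n$ equal $s_n^\ell$. Applying \eqref{eq:B} to it, we get $\eta_n:=|s_n^\ell-s_\ell|\to0$. Since $b_S\geq a_S^\kappa$, replacing $s_\ell$ by $s_n^\ell$ multiplies $\varphi_\ell^t(S)$ by a factor between $|r_{S,3-\ell}|^{\kappa\eta_n}$ and $|r_{S,3-\ell}|^{-\kappa\eta_n}$. Hence $|\mathfrak D_n^\ell-d_n^\ell|\leq\kappa\eta_n\to0$. \qed

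\medskip
For Corollary~\ref{cor:B}, take $\delta=r_1^n$ in Lemma~\ref{lem:cover}. Then $\Sd_\delta=\G_n$ and $Z_\delta=\#\G_n\cdot(r_2/r_1)^{ns_2}$.

\end{document}
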